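\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\qedm}{\rule{1.5mm}{3mm}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\map}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Three theorems that derive Markov jump processes from microscopic mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Newtonian motion of a colloid particle among potential wells in a classical gas, whose molecules interact in an arbitrarily large bounded region and are free outside it.
At any fixed density, temperature and coupling, we prove that the motion between wells becomes a Markov jump process with detailed balance, uniformly in time, as the barriers become high or narrow.
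For generic narrow barriers, with no symmetry assumed, we determine the rates including their prefactors, and extend the result to nonconservative driving.
For wide barriers we show that the known short-time formula can fail to give the rate.
\end{abstract}

\maketitle

Markov jump processes are standard working models of nonequilibrium statistical mechanics \cite{DLG}.
Far from equilibrium, their predictions can depend strongly on how the rates are chosen \cite{LT}.
One would therefore like to obtain both the Markov property and the rates from mechanics.

Tasaki \cite{Tasaki} studied this problem for a colloid particle that moves among potential wells and interacts with $N$ water molecules.
He proved detailed balance for the probability $P^{(T)}_{x\to y}$ of going from well $x$ to well $y$ in time $T$.
For symmetric barriers of a common shape and for sufficiently small $T$, he also obtained $P^{(T)}_{x\to y}\propto e^{-\beta(b_{xy}-F_x)}$, where $b_{xy}$ is the barrier height and $F_x$ the free energy of the well.
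The existence of the effective Markov process was explicitly left unproved.
The prefactor was not determined, and $T$ was not shown to reach the relaxation time within a well.

Sharp rates are known if one starts from a Langevin equation \cite{Kramers,EK}, and local detailed balance has been derived at that level \cite{FE}.
There is also a general reduction theory for metastable Markov chains \cite{LLM}.
For deterministic dynamics, jump process limits have been proved for expanding interval maps \cite{maps} and argued heuristically for a ball-piston gas \cite{piston}.
Ergodic properties are known for special systems in contact with an ideal gas \cite{GLR}, and for locally interacting gases \cite{Ter}.
We know of no earlier derivation of the jump process between wells for a molecular bath at fixed density and coupling.

Here we give such a derivation for Tasaki's Hamiltonian, with smooth pair forces that act within a bounded region, in the limit $N\to\infty$.
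All recollisions are retained.
We first prove the Markov property for barriers of any shape, on all time scales at once.
For narrow barriers we then determine the rates, and also $P^{(T)}_{x\to y}$ throughout the range between the microscopic time and the waiting time.
We show that some such restriction on the barriers is necessary.
Finally we treat driven systems, including thick barriers whose symmetry is broken by the field.

\paragraph*{Setting:}
Let $d\ge2$.
A periodic cube $\Lambda$ of dimension $d$ contains one particle $(\bR,\bP)$ and $N$ molecules $(\br_i,\bp_i)$, governed by
\begin{align}
H&=\frac{|\bP|^2}{2M}+V(\bR)+\sum_i\frac{|\bp_i|^2}{2m}+U,\nonumber\\
U&=\sum_i\Phi(\bR-\br_i)+\sum_{i<j}\phi(\br_i,\br_j).
\label{e:H}
\end{align}
The functions $\Phi$ on $\bbR^d$ and $\phi$ on $\bbR^d\times\bbR^d$ are smooth and compactly supported, and $\Phi\not\equiv0$.
We take $\phi$ symmetric and stable, so that the interaction energy of $n$ molecules is at least $-Bn$ for some $B$.
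An example is $\zeta(\br)\zeta(\br')\phi_0(\br-\br')$, where $\phi_0$ is any smooth stable pair potential and the cutoff $0\le\zeta\le1$ equals one on as large a region as we like.
The ideal gas $\phi=0$ is another.

The wells $\calW_x$, labeled by a finite set $\calX$, are disjoint bounded open convex polyhedra.
The barrier region $\calB$ consists of finitely many further polyhedra, within a fixed bounded set.
On each polyhedron $V$ is an arbitrary function smooth up to the boundary, and $V=\infty$ elsewhere.
At a face the particle is refracted if its normal kinetic energy $P_n^2/2M$ suffices, and is otherwise reflected.
A face shared by two wells is a hard wall, except possibly for a polyhedral window that we call a {\em membrane}.
A membrane is crossed when $P_n^2/2M+V$ exceeds a given smooth height $b(\bR)$, which is larger than $V$ on both sides.
The thick and the infinitesimally thin barriers of \cite{Tasaki} are of these two kinds.

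The Liouville flux through the faces is locally finite, and edges, grazing hits and threshold hits carry no flux.
As for billiards, the flow is therefore defined almost everywhere, has finitely many hits in finite time, and is symplectic (see \cite{MPPP}).
Below we vary only the barriers.
Everything else, including the inverse temperature $\beta$, is fixed.

Fix an open ball $D$, the {\em cell}, so large that molecules outside a compact subset of $D$ neither feel nor exert a force.
Let $\Gamma$ be the state of the particle and of the molecules in $D$.
Take the canonical ensemble and let $N\to\infty$ with $N/|\Lambda|\to\varrho>0$.
By stability and dominated convergence, the law of $\Gamma$ converges in total variation to a multiple of the finite measure $\mu$ given, for $n$ molecules in $D$, by
\begin{equation}
d\mu=\frac{\varrho^n}{n!}\,e^{-\beta(V+U)}\,\omega_M(\bP)\,d\bR\,d\bP\prod_{i=1}^n\omega_m(\bp_i)\,d\br_i\,d\bp_i .
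\label{e:mu}
\end{equation}
Here $\omega_M$ and $\omega_m$ are normalized Maxwell densities.

Given $\Gamma$, the other molecules are independent.
Their arrivals at $D$ in a bounded time interval thus converge in total variation to a Poisson process, which is homogeneous in time because $D$ is convex.
The probability that a departing molecule returns around $\Lambda$ in that interval tends to zero.
In the limit, which we take from now on, $\Gamma(t)$ is therefore a Markov process, as in \cite{GLR}.
Its randomness comes solely from the initial condition.
The path measure $\bbM$ started from $\mu$ inherits stationarity and time reversal symmetry from the finite system.

We write $\map_T$ for the evolution of measures, and $\|\cdot\|$ for their total variation norm.
Let $P_x$ be the normalized restriction of $\mu$ to $\bR\in\calW_x$, and let $P^{(T)}_{x\to y}$ be the probability of $\bR\in\calW_y$ under $\map_TP_x$.
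The $\bR$-marginal of $\mu$ has density $e^{-\beta(V+w)}$, which defines the potential of mean force $w(\bR)$.
It is continuous, and is constant if $\phi=0$.
We set
\begin{equation}
Z_x=e^{-\beta F_x}=\mu(\bR\in\calW_x),\qquad Z_\calB=\mu(\bR\in\calB).
\end{equation}

The {\em frequency} of a kind of event is its mean number per unit time under $\bbM$.
Inward departures from the boundary of a well, by reflection or by entrance, have the frequency measure $\nu$ obtained from (\ref{e:mu}) on replacing $d\bR$ by $(P_n/M)\,d^{d-1}\bR$, with $P_n>0$ the inward component.
Likewise, exits from wells have frequency
\begin{equation}
\gamma=\frac{1}{\sqrt{2\pi\beta M}}\sum_x\int_{\partial\calW_x}d^{d-1}\bR\;e^{-\beta(b(\bR)+w(\bR))},
\label{e:gamma}
\end{equation}
where $b(\bR)\in[V(\bR),\infty]$ is the value of $P_n^2/2M+V$ needed to leave at $\bR$.
If the initial law is at most $c\mu$, then
\begin{equation}
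\mathrm{Prob}(\text{an exit occurs in }[0,T])\le c\,\gamma T .
\label{e:exit}
\end{equation}

\paragraph*{Markov property and detailed balance:}
Both $\gamma$ and $Z_\calB$ tend to zero when the barriers are raised, as in \cite{Tasaki}, or are narrowed.
Our first theorem needs nothing more.

{\em Theorem 1---}
To each choice of barriers one can associate the generator $K=(k_{xy})$ of a Markov jump process on $\calX$ with
\begin{equation}
e^{-\beta F_x}k_{xy}=e^{-\beta F_y}k_{yx},
\label{e:DB}
\end{equation}
such that the following holds.
For any $\ep>0$ there is $\gamma_0>0$, independent of the barriers, such that $\gamma+Z_\calB\le\gamma_0$ implies, for all $x$,
\begin{equation}
\sup_{T\ge0}\Bigl\|\map_TP_x-\sum_y(e^{TK})_{xy}\,P_y\Bigr\|\le\ep .
\label{e:main}
\end{equation}

The estimate concerns the whole state of the cell, so it can be iterated after each observation of the particle.
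The joint law of the wells occupied at any $n$ times is thus within $n\ep$ of that of the jump process.
The rates may be of entirely different orders of magnitude.

The proof rests on two lemmas about a {\em closed well}, whose whole boundary is reflecting.
Both use fast incoming molecules to steer the system; control by injected particles has been used for other open systems, e.g., in \cite{EJ}.
For a line $\ell$, let $\Phi_\ell(\bR)$ and $\phi_\ell(\br)$ be the integrals of $\Phi(\bR-\br')$ and $\phi(\br,\br')$ over $\br'\in\ell$.
By the Fourier slice theorem, a smooth compactly supported function vanishes if all its line integrals do.

It follows that, for each $\bR$, the vectors $\nabla\Phi_\ell(\bR)$ span $\bbR^d$ with nonnegative coefficients.
Otherwise $\xi\cdot\nabla\Phi$ would have nonnegative line integrals for some $\xi\ne0$.
Its total integral is zero, so they would all vanish, giving $\xi\cdot\nabla\Phi\equiv0$ and $\Phi\equiv0$.

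{\em Lemma 1---}
The stationary process in a closed well is ergodic.

{\em Proof---}
Let $I$ be a set of states with $\mu(I)>0$ whose indicator is almost surely conserved.
We show that $I$ contains almost every state with no molecule in $D$.
This suffices, since the same would apply to the complement of $I$ if that had positive measure.

Consider the isolated system of the particle and $n$ molecules anywhere in $\bbR^d$.
Let $\chi_n$ be the indicator that its part in $D$ belongs to $I$.
Every finite family of arrivals has a positive probability density, so $\chi_n$ is conserved almost everywhere.
Hence $X\chi_n=0$ in the sense of distributions for $\bR\in\calW_x$, where $X$ is the Hamiltonian vector field.

Take a segment of $\ell$, of length $L$, that contains $\ell\cap D$ and has its ends outside $\overline D$.
Shoot one more molecule along it with speed $1/\eta$, and wait for a time $L\eta$.
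In the time variable $t/\eta$ the equations of motion are smooth in $\eta$ at $\eta=0$.
On compact sets, the original system is therefore transformed by a map equal to $\mathrm{id}+\eta(LX-Y_\ell)+O(\eta^2)$ in $C^1$, where
\begin{equation}
Y_\ell=\nabla\Phi_\ell(\bR)\cdot\partial_\bP+\sum_{i=1}^n\nabla\phi_\ell(\br_i)\cdot\partial_{\bp_i}.
\end{equation}
This map preserves $\chi_n$, because $\chi_{n+1}$ is conserved and reduces to $\chi_n$ at both ends.
(This holds first for almost all durations and data of the extra molecule, and then for the chosen ones by continuity in $L^1_{\rm loc}$.)
Differentiation at $\eta=0$ gives $Y_\ell\chi_n=0$.

Now let $n$ be the least integer for which $S=\{\chi_n=1\}$ has positive measure.
We ignore null sets.
On $S$ all $n$ molecules lie in $D$, by minimality, and they are still there at any later time.
Since the forces on them are bounded, the $\bp_i$ are bounded on $S$.
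This has the following consequence.
Suppose that $\chi_n$ is annihilated by a field $\xi\cdot\partial_\bP+\sum_i\xi_i\cdot\partial_{\bp_i}$ with coefficients depending only on positions.
Then $\xi_i=0$ on $S$, for otherwise its flow would make $\bp_i$ arbitrarily large within $S$.

Applied to $Y_\ell$, this gives $\nabla\phi_\ell(\br_i)=0$ on $S$, and hence $\nabla\Phi_\ell\cdot\partial_\bP\chi_n=0$.
Using a countable dense set of lines, we conclude that $\nabla_{\br_i}\phi(\br_i,\cdot)\equiv0$ on $S$ and that $\partial_\bP\chi_n=0$.
The commutator $[\partial_\bP,X]=M^{-1}\partial_\bR$ gives $\partial_\bR\chi_n=0$.
Then $[\partial_\bR,X]$ also annihilates $\chi_n$.
It is a field of the above form, and so the Hessian of $\Phi$ at $\bR-\br_i$ vanishes on $S$.

Along almost every trajectory in $S$, each molecule thus feels a constant force.
With $\bp_i\ne0$ it cannot stay in $D$.
Therefore $n=0$.
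Finally, $\partial_\bP\chi_0=\partial_\bR\chi_0=0$ gives $\chi_0=1$.~\qedm

For $\tau>0$, let $Q_x$ be the joint distribution of $\Gamma(0)$ and $\Gamma(\tau)$ under $\bbM$, restricted to paths that stay in $\calW_x$ during $[0,\tau]$ without touching its boundary.
It does not depend on the barriers.

{\em Lemma 2---}
For every sufficiently small $\tau$ there are $\alpha_x>0$ and a set $A_x$, invariant under reversal of momenta and with $\mu(A_x)>0$, such that
\begin{equation}
Q_x\ge\alpha_x\,\pi_x\otimes\pi_x ,
\label{e:minor}
\end{equation}
where $\pi_x$ is the normalized restriction of $\mu$ to $A_x$.

{\em Proof---}
Fix $\bR_0\in\calW_x$, and put $t=\tau s$, $\bR=\bR_0+\tau^2\tilde\bR/M$ and $\bP=\tau\tilde\bP$.
Start from $\tilde\bR=\tilde\bP=0$ with an empty cell.
Send in finitely many molecules with initial positions $\br_i$ and velocities $\bv_i/\tau$, such that each segment $[\br_i,\br_i+\bv_i]$ meets $D$ and has its ends outside $\overline D$.
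The rescaled equations are smooth in $\tau$.
At $\tau=0$ the molecules move on straight lines, and the value of $(\tilde\bR,\tilde\bP)$ at $s=1$ is a constant plus $\sum_iJ(\br_i,\bv_i)$, where
\begin{equation}
J(\br,\bv)=-\int_0^1ds\,(1-s,1)\otimes\nabla\Phi(\bR_0-\br-s\bv).
\end{equation}

Let a molecule pass a fixed point of $\ell\cap D$ at time $s_0\in(0,1)$, moving along $\ell$.
As $|\bv|\to\infty$, the vector $|\bv|J$ tends to $-(1-s_0,1)\otimes\nabla\Phi_\ell(\bR_0)$.
These limits span $\bbR^{2d}$ with nonnegative coefficients, so finite sums of values of $J$ are dense in $\bbR^{2d}$.
The derivatives of $J$ also span $\bbR^{2d}$.
Indeed, a vector orthogonal to all of them has a constant inner product with $J$ along each of the above families.
The constant is zero since $J\to0$, so the vector is orthogonal to all the limits.

We can therefore choose $2d$ molecules for which the sum of the $J$'s has a surjective differential, and so covers a small ball.
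Further molecules translate this ball so that the final value $(\tilde\bR,\tilde\bP)=0$ is attained.
By the implicit function theorem, it is still attained with a surjective differential for small $\tau>0$.
The particle then stays away from the walls, and the cell is empty at the end.

The map from the initial state and the molecular data to the pair of initial and final states is thus a submersion at this point.
The event that exactly these molecules arrive has a positive continuous density.
Hence the density of $Q_x$ is bounded below when both states are near $(\bR_0,0)$ with an empty cell.
Take for $A_x$ a small ball around this state.~\qedm

{\em Proof of Theorem 1---}
An ergodic flow has countably many eigenfrequencies, so its time-$\tau$ map is ergodic for all but countably many $\tau$.
Fix $\tau$ for which this and Lemma 2 hold in every closed well.

We divide time into steps of length $\tau$ and use the splitting technique of \cite{split}.
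For each step spent in $\calW_x$ without touching the boundary, toss an independent coin.
Its probability of success is the density of $\alpha_x\pi_x\otimes\pi_x$ with respect to $Q_x$, evaluated at the two ends of the step.
Call a success a {\em renewal} of type $x$.
The coins do not affect the motion.
At the end of such a step the state has law $\pi_x$, independently of the history before the step.
Renewals of type $x$ have frequency $\alpha_x/\tau$.

Let $f_{xy}(j)$ be the probability that the next renewal after one of type $x$ comes $j$ steps later and has type $y$.
By Poincar\'e recurrence, $\sum_{y,j}f_{xy}(j)=1$.
For $x\ne y$ define
\begin{equation}
k_{xy}=\frac{\alpha_x}{\tau Z_x}\sum_jf_{xy}(j),
\label{e:k}
\end{equation}
and let the rows of $K$ sum to zero.
Thus $Z_xk_{xy}$ is the frequency of consecutive renewals of types $x$ and $y$.
Both sides of (\ref{e:minor}) are invariant under time reversal, and hence so is the process with its coins.
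This proves (\ref{e:DB}).

To prove (\ref{e:main}), take any sequence of barriers with $\gamma+Z_\calB\to0$.
Limits below refer to this sequence, and a superscript $0$ refers to closed wells.
Let $\bar n$ be the diagonal matrix with entries $\bar n_x=Z_x/\alpha_x$, and put $g(i)=\bar n^{-1}\sum_{j>i}f(j)$ for $i\ge0$.
From (\ref{e:exit}) we have $f(j)\to f^0(j)$ for each $j$, and therefore $K\to0$ and $g(i)\to g^0(i)$.

The quantity $Z_x\sum_yg_{xy}(i)$ is the $\bbM$-measure of the event that the latest renewal had type $x$ and occurred $i$ steps ago.
Hence
\begin{equation}
\sum_{x,y,i}Z_x\,g_{xy}(i)\le\sum_xZ_x+Z_\calB ,
\end{equation}
while ergodicity gives $\sum_ig^0(i)=1$.
By Scheff\'e's lemma, $\|g-g^0\|_1\to0$.
Here $\|h\|_1=\sum_j\|h(j)\|$, with the operator norm for the inner product weighted by $Z_x$.
For this inner product $\kappa=\tau K$ is self-adjoint and nonpositive.

Next we solve the renewal equation by means of Wiener's lemma, as in \cite{EFP}.
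Identify a sequence $h(j)$ with the series $\sum_jh(j)z^j$.
Then the coefficient $u_{xy}(j)$ of $u=(1-f)^{-1}$ is the probability of a renewal of type $y$ exactly $j$ steps after one of type $x$.
We have $1-f=\bar n[(1-z)g-\kappa]$.
Let $r=(1-z-\kappa)^{-1}$, so that $r(j)=(1-\kappa)^{-j-1}$.
Using $(1-z)r=1+r\kappa$, we find
\begin{equation}
u\,\bar n=q^{-1}r,\qquad q=g+r\kappa\,(g-1).
\label{e:u}
\end{equation}

An eigenvalue $-\lambda<0$ of $\kappa$ contributes $\sum_j\lambda(1+\lambda)^{-j-1}=1$ to $\|r\kappa\|_1$, so $\|r\kappa\|_1\le|\calX|$.
It follows that $(1-z)r\kappa=(1+r\kappa)\kappa\to0$, and so $r\kappa(z^i-1)\to0$ for each $i$.
Since $g^0-1=\sum_ig^0(i)(z^i-1)$, dominated convergence gives $\|q-g^0\|_1\to0$.

The diagonal entries of $g^0=\bar n^{-1}(1-f^0)/(1-z)$ equal one at $z=1$.
They have no zero elsewhere in $|z|\le1$, because $f^0_{xx}(j)=\alpha_x/\mu(A_x)>0$ for $j=1$.
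Wiener's lemma states that the reciprocal of an absolutely summable power series without such zeros is absolutely summable.
Hence $q^{-1}$ converges in $\|\cdot\|_1$ to $(g^0)^{-1}$, whose coefficients sum to one.
The spectral theorem gives $\|r(j)\|\le1$ and $\sup_j\|r(j)-e^{j\kappa}\|\to0$.
So (\ref{e:u}) yields
\begin{equation}
u(j)\,\bar n-e^{j\tau K}\to0
\label{e:ulim}
\end{equation}
whenever $j\to\infty$ along the sequence, at whatever speed.

It remains to show that the norm in (\ref{e:main}) tends to zero for any sequence of times $T$.
For bounded $T$ this follows from (\ref{e:exit}), since $P_x$ is stationary in the closed well.
So let $T\to\infty$.
An initial fraction of a step changes $P_x$ by $o(1)$, and we may assume $T=j\tau$.
Starting from $P_x$, the time of the first renewal is tight, and its type is $x$ with probability tending to one, by ergodicity and (\ref{e:exit}).
For each fixed $i$, (\ref{e:ulim}) then shows that a renewal of type $y$ occurs at step $j-i$ with probability $(e^{TK})_{xy}/\bar n_y+o(1)$.

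Let $\pi_{y,i}$ be the distribution of $\Gamma(i\tau)$, started from $\pi_y$, on the event of no renewal in the first $i$ steps.
It converges in norm to $\pi^0_{y,i}$.
Decomposing according to the latest renewal, we get $\sum_i\pi^0_{y,i}=\bar n_yP_y$ and, for each $i_0$,
\begin{equation}
\map_TP_x\ge\sum_y\sum_{i<i_0}\Bigl[\frac{(e^{TK})_{xy}}{\bar n_y}+o(1)\Bigr]\pi_{y,i}.
\end{equation}
The right-hand side differs from $\sum_y(e^{TK})_{xy}P_y$ by $o(1)$ plus a term that vanishes uniformly as $i_0\to\infty$.
Since this mixture and $\map_TP_x$ are both probability measures, their difference tends to zero.~\qedm

\paragraph*{Determination of the rates:}
For $x\ne y$, define the {\em conductance} $C_{xy}$ as the frequency of exits from $\calW_x$ after which the next well entered is $\calW_y$.
This is a reactive flux in the sense of rate theory \cite{TST}.
Time reversal gives $C_{xy}=C_{yx}$.
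Unlike (\ref{e:k}), it involves only a single passage through a barrier.

Fix finitely many distinct points, the {\em gates}, on the faces of each well.
We say that the barriers have {\em width} $a$ if a well can be left only within distance $a$ of its gates.
Put $\sigma=a^{d-1}$, so that $\gamma=O(\sigma)$.

We need to exclude wells that act as perfect lenses.
A well is {\em nonfocusing} if, when it is closed, the particle almost surely never hits the same boundary point twice.
Lemma 3 below shows that this holds for almost every potential.
We call the gates {\em generic} if, for each well, their positions avoid a certain Lebesgue null set, which is constructed in the proof.

{\em Theorem 2---}
Let the wells be nonfocusing and the gates generic.
There are a constant $c$ and a function $\ep(a)$, with $\ep(a)\to0$ as $a\to0$, such that for all barriers of small width $a$, all $x\ne y$ and all $T>0$,
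\begin{align}
|Z_xk_{xy}-C_{xy}|&\le\ep(a)\,\sigma,
\label{e:kC}\\
|Z_xP^{(T)}_{x\to y}-TC_{xy}|&\le2\ep(a)\,\sigma T+c\,(\sigma T)^2+2Z_\calB .
\label{e:PC}
\end{align}

Two families of barriers, which we call {\em regular}, make this concrete.
The first is a membrane of constant height $b_{xy}$, whose window $S_{xy}$ around a gate $\bg$ is a fixed shape scaled by $a$.
Here $C_{xy}$ is given by the integral in (\ref{e:gamma}), and we obtain
\begin{equation}
k_{xy}=(1+o(1))\,\frac{|S_{xy}|}{\sqrt{2\pi\beta M}}\;e^{-\beta(b_{xy}+w(\bg)-F_x)} .
\label{e:membrane}
\end{equation}
The transition state approximation \cite{TST} is thus asymptotically exact.

The second is a straight channel perpendicular to parallel faces of two wells, with a fixed cross section scaled by $a$.
It carries the potential $v(\bR)+b_{xy}$, where $v$ is any fixed smooth function.
No reflection symmetry is required, and $v$ may differ between channels.
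Suppose that this potential exceeds that of the wells at both ends.
Then the flux just inside the channel is the full Gibbs flux, and no particle is reflected on leaving.
Hence $C_{xy}=C^{*}_{xy}e^{-\beta b_{xy}}$, where $C^*_{xy}$ depends neither on $b_{xy}$ nor on the potentials in the wells.
Also $C_{xy}$ is bounded below by a multiple of $\sigma$, because a particle with large axial momentum crosses if the cell stays empty.

For regular barriers $Z_\calB=O(\sigma)$.
For wells joined by one, (\ref{e:PC}) therefore gives
\begin{equation}
P^{(T)}_{x\to y}=(1+o(1))\,T\,C^*_{xy}\,e^{-\beta(b_{xy}-F_x)}
\label{e:Pfinal}
\end{equation}
in the whole range $1\ll T\ll1/\sigma$, with $C^*_{xy}=C_{xy}e^{\beta b_{xy}}$.
This is the formula of \cite{Tasaki}, with its prefactor identified and at the times for which it describes a rate.
If there are only membranes, the condition $T\gg1$ is unnecessary.

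When regular barriers connect all the wells, we may also replace $K$ in (\ref{e:main}) by the generator $K'$ with rates $C_{xy}/Z_x$.
Both are self-adjoint and annihilate constants, they differ by $o(\sigma)$, and $K'$ has a spectral gap of order $\sigma$.
Duhamel's formula gives $\|e^{TK}-e^{TK'}\|\le o(\sigma)\,Te^{-c'\sigma T}$ with $c'>0$, which tends to zero uniformly in $T$.

{\em Proof---}
A {\em sojourn} is a time interval from an entrance into a well to the next exit.
Call it {\em bad} if it contains no renewal, and let $\theta$ be the frequency of bad sojourns.
We first show that $\theta\le\ep(a)\sigma$.

Write $\nu=\int d^{d-1}\bg\,\nu_\bg$, where $\bg$ is the point of departure from the boundary.
The masses of the $\nu_\bg$ are bounded.
Run the closed well from $\nu_\bg$, with a uniformly distributed phase of the time steps.
Let $h_T(\bg)$ be the measure of paths with no renewal within time $T$.
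Let $h_{T,\eta}(\bg)$ be that of paths that hit the boundary again within time $T$ at distance less than $\eta$ from $\bg$.
Let $h_{T,O}(\bg)$ be that of paths that hit it within time $T$ in a ball $O$.
We let $T$ and $1/\eta$ be integers and $O$ have rational center and radius, so that these functions form a countable family.

By ergodicity, $h_T(\bg)\downarrow0$ as $T\to\infty$ for almost every $\bg$.
Since the well is nonfocusing, $h_{T,\eta}(\bg)\downarrow0$ as $\eta\to0$ for almost every $\bg$.
Moreover, $\inf_{O\ni\bg'}h_{T,O}(\bg)$ is the measure of paths that hit exactly $\bg'$.
For a given $\bg$ this is positive for at most countably many $\bg'$, since the law of each successive hit has countably many atoms.

We define generic gates by requiring that these three limits vanish, for every gate and every pair of distinct gates of a well, and that each gate be a Lebesgue point of all the functions.
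By the theorems of Lebesgue and Fubini, this excludes a null set.

The frequency measure of entrances is at most $\nu$, restricted to the $a$-neighborhoods of the gates.
After an entrance, the motion agrees with that in the closed well until one of these neighborhoods is hit.
For a bad sojourn, the motion in the closed well must have such a hit within time $T$, or else no renewal within time $T$.
Therefore
\begin{align}
\limsup_{a\to0}\,\sup\frac{\theta}{\sigma}\le c_d\sum_\bg\Bigl[&h_T(\bg)+h_{T,\eta}(\bg)\nonumber\\
&+\sum_{\bg'\ne\bg}h_{T,O(\bg')}(\bg)\Bigr].
\label{e:theta}
\end{align}
Here the supremum is over barriers of width $a$, $c_d$ is the volume of the unit ball in $\bbR^{d-1}$, $\bg$ and $\bg'$ are gates of the same well, and $O(\bg')\ni\bg'$.
Shrinking $\eta$ and the balls, and then letting $T\to\infty$, we see that the left-hand side is zero.

List the wells in the order of the sojourns.
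Then $C_{xy}$ is the frequency of adjacent pairs $(x,y)$, and $Z_xk_{xy}$ is the same frequency after the bad sojourns are deleted.
Each deletion changes the number of such pairs by at most one.
So $|Z_xk_{xy}-C_{xy}|\le\theta$, which is (\ref{e:kC}).

For (\ref{e:PC}), let $n$ be the number of exits in $[0,T]$, and $n_{xy}$ the number of those counted by $C_{xy}$.
The $\bbM$-mean of $n_{xy}$ is $TC_{xy}$.
Compare $n_{xy}$ with the indicator of the event $\bR(0)\in\calW_x$, $\bR(T)\in\calW_y$, whose mean is $Z_xP^{(T)}_{x\to y}$.
If $n\le1$, they agree unless $\bR(0)$ or $\bR(T)$ lies in $\calB$, and they differ by at most one.
If $n\ge2$, they differ by at most $2(n-1)$, and $n-1$ complete sojourns lie within $[0,T]$.
Hence
\begin{equation}
|Z_xP^{(T)}_{x\to y}-TC_{xy}|\le2T\theta_T+2Z_\calB ,
\label{e:short}
\end{equation}
where $\theta_T$ is the frequency of sojourns of length at most $T$.
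Such a sojourn either is bad or ends within time $T$ of its first renewal.
Applying (\ref{e:exit}) to $\pi_x\le\mu/\mu(A_x)$, we get $\theta_T\le\theta+\gamma^2T/\min_x\mu(A_x)$.
This proves (\ref{e:PC}).~\qedm

We now show that focusing is exceptional.
Let $\psi_1,\psi_2,\ldots$ be the monomials in the components of $\bR$, multiplied by nonzero constants so small that $\sum_k\|\psi_k\|_{C^j}<\infty$ on $\overline{\calW}_x$ for every $j$.

{\em Lemma 3---}
For any $V$, and for independent $\lambda_k$ uniform on $[-1,1]$, the well with potential $V+\sum_k\lambda_k\psi_k$ is almost surely nonfocusing.

{\em Proof---}
Only finitely many molecules matter in a finite time, so we consider an isolated finite system.
Let a trajectory leave the boundary at $\bg$ and first return to $\bg$ at its $j$-th hit.
We may assume that all its hits are transversal and avoid the edges.
The position $\bg'$ of the $j$-th hit is then locally a smooth function of the initial data and of each $\lambda_k$.

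Suppose first that the returning velocity is not antiparallel to the initial one.
Then a short piece of the path of the particle, a small time $s$ before the return, is visited only once.
Perturb $V$ near this piece so as to give a small impulse $\xi$ normal to the path.
To first order in $\xi$, this displaces the end of the path by $(s/M)(\xi+o(|\xi|))$ as $s\to0$.
The displacement is not along the velocity, so $\bg'$ moves.
The derivative of $\bg'$ is a linear functional of the perturbation, continuous in $C^1$, and polynomials are dense in $C^1$.
Thus $\partial\bg'/\partial\lambda_k\ne0$ for some $k$.
For each $k$, the set where $\bg'=\bg$ and this derivative is nonzero meets every line parallel to the $\lambda_k$ axis in a countable set.
By Fubini's theorem it is null.

Antiparallel returns are null for every potential.
Let $1$ label a direction tangent to the face.
Regard $R_1$ and $P_1/P_n$ at the departure as two local functions of the state at an intermediate time, and do the same at the return.
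On the set in question the two pairs of functions agree.
Their differentials, and hence their Poisson brackets, then agree almost everywhere on that set.
Since the flow is symplectic, each bracket can be computed at the face $R_n=0$.
There the two functions are $R_1-R_nP_1/P_n+O(R_n^2)$ and $P_1/P_n+O(R_n)$, and their bracket is $(P_1^2+P_n^2)/P_n^3$.
It is positive at the departure and negative at the return, so the set is null.~\qedm

\paragraph*{Wide barriers:}
The restriction to narrow barriers cannot simply be dropped.
Take the cubic wells of \cite{Tasaki}, with $\calX=\{1,\ldots,L\}^d$ and $L\ge2$, and let every common face be a membrane of height $b$.
For neighbors $x$ and $y$, $C^*_{xy}=C_{xy}e^{\beta b}$ is positive and independent of $b$.

{\em Proposition---}
In this model, for all $x\ne y$,
\begin{equation}
\lim_{T\downarrow0}\frac{P^{(T)}_{x\to y}}{T}=\frac{C_{xy}}{Z_x},
\qquad\text{but}\qquad
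\lim_{b\to\infty}e^{\beta b}\,k_{xy}=0 .
\end{equation}

The short-time formula predicts that jumps have occurred by the time $T=e^{\beta b}$.
By Theorem 1, however, the particle is then found in its initial well with probability tending to one.
The mechanism is that of Kramers' weak friction regime \cite{Kramers}: a fast particle does not lose enough energy to be trapped.

{\em Proof---}
The first limit follows from (\ref{e:short}), since $Z_\calB=0$ and $\theta_T\to0$ as $T\downarrow0$.

Under the normalized flux of entrances, the excess energy $P_n^2/2M+V-b$ is exponentially distributed.
Its joint law with all the other variables does not depend on $b$.
Fix these variables and the arrivals, and let $b\to\infty$.
Within a time $O(b^{-1/2})$ the particle either leaves through the opposite face, or is reflected there and comes back.
In the second case, the tangential coordinates and momenta and all molecular variables have changed by $o(1)$, since the forces are bounded.
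By energy conservation so has the excess energy, and the particle leaves.
Either way the sojourn is shorter than $\tau$, and hence bad.

Dominated convergence gives $\theta/\gamma\to1$.
Each change of renewal type requires a new sojourn that is not bad, so $Z_xk_{xy}\le\gamma-\theta=o(e^{-\beta b})$.~\qedm

\paragraph*{Driven systems:}
Let the wells be joined by regular barriers, at most one for each pair.
Apply to the particle an additional smooth force $\bE(\bR)$ that is locally a gradient on a neighborhood of the wells and barriers.
It may do net work around a loop.
An example is a force proportional to the gradient of the polar angle, acting on a ring of wells.
This plays the role of the uniform field with periodic boundary conditions in \cite{Tasaki}, and the system has no global Hamiltonian.

On two neighboring wells and the barrier between them we can write $\bE=-\nabla V_\bE$.
Add $V_\bE$ to the potential, and to the height of a membrane, and define $P^\bE_x$, $F^\bE_x$ and $C^\bE_{xy}$ as before.
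The rates
\begin{equation}
k^\bE_{xy}=C^\bE_{xy}\,e^{\beta F^\bE_x}
\label{e:kE}
\end{equation}
do not depend on the additive constant in $V_\bE$.
We set $k^\bE_{xy}=0$ for wells that are not neighbors.
Since $C^\bE_{xy}=C^\bE_{yx}$, the rates obey the local detailed balance condition
\begin{equation}
k^\bE_{xy}/k^\bE_{yx}=e^{-\beta(F^\bE_y-F^\bE_x)} .
\end{equation}
For a membrane, $k^\bE_{xy}$ is given by (\ref{e:membrane}) with $b_{xy}+V_\bE(\bg)$ and $F^\bE_x$ in place of $b_{xy}$ and $F_x$.

{\em Theorem 3---}
Let the wells, with the potentials $V+V_\bE$, be nonfocusing, and let the gates be generic.
Start the driven system from $P^\bE_x$, and fix $n$ and $t_0>0$.
As $a\to0$, the joint law of the wells occupied at times $0\le T_1<\cdots<T_n\le t_0/\sigma$ differs by $o(1)$, uniformly in these times, from that of the Markov jump process with rates (\ref{e:kE}).

The times allowed here cover any fixed number of waiting times, during which the particle can circle the ring repeatedly.
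The field need not be weak.

{\em Proof---}
We extend the idea in \cite{Tasaki} of comparing with a Hamiltonian system.
Unroll the graph of wells into its universal covering tree.
Keep the copies within distance $L$ of the initial well, and close the outer gates.
On this finite tree $\bE$ has a single-valued potential.
The proofs of Theorems 1 and 2 apply to it, with the label of the copy included in the state, since they do not use that different wells are disjoint in space.
Its generator differs by $o(\sigma)$ from the one given by (\ref{e:kE}).
The assertion therefore holds on the tree, for each fixed $L$.

The motion on the tree projects to the driven motion until distance $L$ is reached.
We bound the probability of this before $T=t_0/\sigma$.
Use the same $\tau$, the same set $A_y$ and the same coins for all copies of a well $y$.
Let $\gamma_y$ be the frequency of exits from a copy.
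Comparing frequencies, we see that a renewal there is followed by an exit before the next renewal with probability at most $\tau\gamma_y/\alpha_y$.
The additive constant in $V_\bE$ cancels in this ratio, so it is at most $c\tau\sigma$ with $c$ independent of the copy and of $L$.
The expected number of such renewals up to time $T$ is thus at most $ct_0$.

For fixed $L$, the probability that a bad sojourn begins before $T$ is $O(\theta T)=o(1)$.
If none does, reaching distance $L$ requires at least $L-1$ such renewals.
Its probability is therefore at most $ct_0/(L-1)+o(1)$.
The jump process (\ref{e:kE}) has rates $O(\sigma)$, so it makes $L$ jumps before $T$ with probability $O(t_0/L)$.
Let $a\to0$ and then $L\to\infty$.~\qedm

Several questions remain open.
Our use of ergodicity gives no speed of convergence, and no uniformity in the size of the interacting region.
Hard cores are not covered.
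For wide barriers, Theorem 1 provides the Markov process, but we have no explicit formula for its rates and no extension to nonconservative driving.

\end{document}
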